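\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ecp}{\eta_{\mathrm{cp}}}

\begin{document}

\title{Exponential topology of hard sphere configuration spaces at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical samples for up to twelve hard spheres suggest that the number of critical configurations near the freezing density grows exponentially with the number $n$ of spheres. This growth has been proposed as a signature of the phase transition. It is proved here, with an exponential upper bound, and is shown to occur at every density below close packing. Every such packing fraction lies within $e^{-cn}$ of a critical one, and the unlabeled configuration space acquires at least $e^{cn}$ independent homology classes across that exponentially short interval. Its total Betti number is $e^{\Theta(n)}$ at each fixed packing fraction. The lower bounds persist down to packing fractions of order $n^{-2}$, below which there are no critical configurations. Finally, near every packing fraction between $0.371$ and $0.740$, exponentially many components merge and the diameter of the region accessible from them jumps.
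\end{abstract}

\maketitle

\section{Introduction}

One proposed explanation of phase transitions is that the accessible part of the configuration space changes abruptly. The Topological Hypothesis \cite{caiani,franzosi} attributes such changes to critical points in the sense of Morse theory. Its original form is false \cite{kastner}, but an unusual accumulation of critical points could still mark a transition. To assess this one needs to know how many critical points a large system has, both near the transition and far from it.

Hard spheres are a natural test case. Their only control variable is the packing fraction $\eta$, and simulations place fluid--solid coexistence at roughly $0.49<\eta<0.55$ \cite{isobe}. Eri\c{c}ok, Ganesan and Mason \cite{egm} sampled the critical configurations of $n\le12$ spheres in a periodic rhombic dodecahedron. They inferred that the number near coexistence grows exponentially, and conjectured that a first-order transition occurs where the diameter of the configuration space is not analytic. Eri\c{c}ok and Mason \cite{em} later computed diameters and mixing times for up to six spheres.

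Earlier, Carlsson et al.\ \cite{carlsson} explored the space of five disks numerically. Baryshnikov, Bubenik and Kahle \cite{bbk} showed that the topology can change only at mechanically balanced configurations, and described the first change for spheres in a box. Alpert \cite{alpert} studied which cohomology classes survive for disks in a disk. Alpert, Kahle and MacPherson \cite{akm} found the growth of the Betti numbers in fixed degree for disks in an infinite strip. Stillinger \cite{stillinger} argued that local energy minima are exponentially numerous, and Torquato and Stillinger \cite{ts} obtained jammed packings down to $\eta=0.494$ by removing spheres from crystals. These works do not determine the growth of the number of critical radii, or of the total Betti number, at fixed density in three dimensions.

Let $\Gamma(n,\eta)$ be the space of $n$ unlabeled hard spheres in the torus of Ref.\ \cite{egm}, and let $\ecp=\pi/\sqrt{18}$. Homology has coefficients in $\mathbb Z_2$, and $b$ denotes the sum of the Betti numbers. The main result is the following.

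\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with this property. Suppose that
\[
Cn^{-2}\le\eta\le\ecp-Cn^{-1/3},
\]
and put $\nu=c(\ecp-\eta)n$ and $\eta'=(1+e^{-\nu})\eta$. Then the cokernel of
\[
H_*(\Gamma(n,\eta'))\longrightarrow H_*(\Gamma(n,\eta))
\]
has dimension at least $e^{\nu}$. In particular $b(\Gamma(n,\eta))\ge e^\nu$, and $[\eta,\eta']$ contains a critical packing fraction.
\end{theorem}

No arithmetic relation between $n$ and $\eta$ is required. The exponential scales and the threshold $n^{-2}$ cannot be improved.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for large $n$, there are at most $e^{Cn}$ critical packing fractions and at most $e^{Cn}$ unlabeled contact graphs of critical configurations. No critical packing fraction is less than $\ecp n^{-2}$. For every $0<\eta\le\ecp$, $b(\Gamma(n,\eta))\le(C/\eta)^n$.
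\end{theorem}

Reference \cite{egm} classifies critical configurations by contact graph, radius and index. It follows that every fixed open subinterval of $(0,\ecp)$ contains $e^{\Theta(n)}$ such classes, and indeed $e^{\Theta(n)}$ distinct critical packing fractions.

The conjecture of Ref.\ \cite{egm} rests particularly on events that join components. Let $\Gamma/\mathcal S$ be the quotient by all isometries of the torus. As in that work, the distance on it is the least total displacement of the centers, measured in a torus of unit size.

\begin{theorem}\label{thm:merge}
Fix $\eta$ with $\ecp/2<\eta<\ecp$. There is a $c>0$, and for large $n$ there are $\eta_n^-<\eta_n^+$, both equal to $\eta+O(n^{-1/3})$, such that $\Gamma(n,\eta_n^+)/\mathcal S$ has at least $e^{cn}$ isolated points that all belong to one component of $\Gamma(n,\eta_n^-)/\mathcal S$. That component has diameter at least $cn$.
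\end{theorem}

Section \ref{sec:prelim} recalls the necessary facts about stresses. Section \ref{sec:crit} builds exponentially many networks of spheres that fit a prescribed torus with exponential accuracy. Section \ref{sec:spaces} converts them into homology classes and proves Theorem \ref{thm:main}. Section \ref{sec:diam} proves Theorem \ref{thm:merge}, and App.\ \ref{app:upper} proves Theorem \ref{thm:upper}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Morse theory}

Let $\Lambda$ be the face-centered cubic lattice generated by $(1,0,0)$, $(0,1,0)$ and $(1/2,1/2,1/\sqrt2)$. The spheres have unit diameter and lie in $T=\mathbb R^3/L\Lambda$, so that $\eta=\ecp n/L^3$. For $\eta'>\eta$, rescaling identifies $\Gamma(n,\eta')$ with the part of $\Gamma(n,\eta)$ where all distances are at least $(\eta'/\eta)^{1/3}$.

A configuration is \emph{critical} if its contacts carry repulsive forces, not all zero, that balance on every sphere. Its packing fraction is then also called critical. If $[\eta,\eta']$ contains no critical packing fraction, then $\Gamma(n,\eta')$ is a deformation retract of $\Gamma(n,\eta)$ \cite[Secs.\ 3 and 4]{bbk}. The vector field used in that proof can be averaged over permutations, so the statement applies to unlabeled spheres.

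\subsection{Stresses}

A \emph{network} is a finite connected graph with a label $\lambda_e\in\Lambda$ on each oriented edge. A \emph{realization} $x$ assigns a point $x_v\in\mathbb R^3$ to each vertex, and the vector $x_e=x_v-x_u+L\lambda_e$ to an edge from $u$ to $v$. A \emph{stress} is a family of weights $\omega_e$ with $\sum\pm\omega_ex_e=0$ at every vertex. The number $t_e=\omega_e|x_e|$ is called the \emph{tension}. Reversing all forces preserves balance, so it is harmless to picture compressed rows of spheres as stretched cables.

Suppose that $x$ has a nonnegative stress and that $y$ is any other realization. Balance gives $\sum\omega_ex_e\cdot(y_e-x_e)=0$. This yields the standard relations for spider webs \cite{connelly},
\begin{align}
\sum_e\omega_e|y_e-x_e|^2&=\sum_e\omega_e\big(|y_e|^2-|x_e|^2\big),\label{eq:energy}\\
\sum_et_e|x_e|&\le\sum_et_e|y_e|.\label{eq:length}
\end{align}
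If $x$ and $y$ agree at a root vertex and $\pi$ is a path of positively stressed edges from the root to $v$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:path}
|y_v-x_v|^2\le\Big(\sum_{e\in\pi}\omega_e^{-1}\Big)\sum_e\omega_e|y_e-x_e|^2.
\end{equation}
Conversely, positive weights and a root position determine a unique balanced realization. It minimizes $\sum\omega_e|x_e|^2$ and depends smoothly on these data, as in Tutte's construction \cite{tutte}.

\section{Critical Configurations}\label{sec:crit}

A balanced network can be made from touching spheres only if its edge lengths are integers. The idea is to round one length up and absorb the slack by pulling that edge sideways with a new cable. The new cable has a noninteger length but a much smaller tension. Repeating this step a number of times proportional to $n$ moves the rounding error to a cable whose relative tension is exponentially small.

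Fix $\psi=10^{-6}$. Absolute constants $\epsilon$, $\delta$, $1/K$, $c_1$ and $1/C$ are chosen in that order, each sufficiently small in terms of those before it. An implied constant never depends on the parameter displayed or on a later one.

\subsection{A template}

Put $\Delta=\ecp-\eta$ and let $q$ be an odd integer nearest to $(c_1\Delta n/L)^{1/2}$. The hypotheses of Theorem \ref{thm:main} give $n^{1/3}\le L\le n$ and, when $C$ is large, $q\ge1/\epsilon$.

Appendix \ref{app:torus} provides linear coordinates $(x,y,z)$, orthonormal up to $O(1/q)$, with two properties. First, the periods in the plane $z=0$ are generated by
\[
b_1=(qS,S,0),\qquad b_2=(S,qS,0),\qquad S\asymp L/q.
\]
Second, the $z$-axis closes up in $T$ with a period $\gamma$ of length $\ell\asymp q^2L$, and its lifts are the lines $x,y\in S\mathbb Z$. Hence $\ell\asymp c_1\Delta n$, and $S\ge20K$ when $c_1$ is small. Set
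\[
m=\lfloor\ell/K\rfloor.
\]
Then $m$ is at least a constant multiple of $\Delta n\ge Cn^{2/3}$, so $100^m>n$.

Measure coordinates in units of $K$ for the moment, and write horizontal positions as complex numbers. The \emph{base} $G_0$ consists of the following straight segments.
\begin{itemize}
\item The \emph{ring} is the rectangle in $z=0$ with corners $A_1=8+6i$, $A_2=6+8i$, $-A_1$ and $-A_2$.
\item For $j=1,2$, a \emph{loop} runs from $A_j$ to the translate of $-A_j$ by $b_j$.
\item For $k=0,1,2,3$, \emph{rail} $k$ runs from the ring point $2i^k$ to the translate by $\gamma$ of the ring point $2i^k+3+3i$.
\end{itemize}
The base has twelve vertices, all of degree three. The root is $A_1$.

For $0\le k\le m$, let $Q_k$ be the point at height $\psi k$ on rail $k\bmod4$. Put $P_0=-2i$ and let $P_{k+1}$ be the midpoint of $P_kQ_k$. The segment $P_kQ_k$ is \emph{cable} $k$, and cable $0$ is an edge of the ring. Let $G_k$ be the base together with cables $1,\dots,k$, subdivided where they are attached. Edges of cable $j$ have \emph{level} $j$, and all edges of the base have level $0$.

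The periodic lift of $G_m$ has two properties that will keep the spheres apart.
\begin{enumerate}
\item[(T1)] Edges with a common vertex meet at an angle greater than $63^\circ$.
\item[(T2)] Other pairs of edges are at least $\kappa K$ apart in the original units, where $\kappa>0$ depends only on $\psi$.
\end{enumerate}
To check them, make the rails vertical by a shear of size $O(1/q)$. Solving the midpoint recursion shows that $P_k$ has height $\psi(k-2+2^{1-k})$, and that the horizontal part of $Q_k-P_k$ is
\begin{equation}\label{eq:cable}
\tfrac45(3+i)\,i^k\big[1-(-i/2)^{k+1}\big].
\end{equation}
The bracket is positive for odd $k$ and always has argument at most $\arctan(1/2)<26.6^\circ$ in absolute value. The cables have slopes at most $\psi$, so consecutive ones meet at angles between $63.3^\circ$ and $116.7^\circ$. All other angles are close to $90^\circ$, $135^\circ$ or $180^\circ$. This proves (T1).

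For (T2), the ring and loops form an embedded periodic planar net of rectangles and octagons. Modulo $S/K$, the rails and cables satisfy $-2\le x,y\le5$, whereas each loop has one horizontal coordinate in $[6,S/K-6]$. The cables with $k\ge1$ rise above the ring and touch the rails only at the points $Q_k$. Cable $k$ lies at or below height $\psi k$, and cables $k+2,k+3,\dots$ lie above it. The pattern converges to a periodic one in which cables $k$ and $k+2$ reach that height only at the distinct points $Q_k$ and $P_{k+2}$. The separation is therefore uniform in $k$.

Return to the original units. Tensions $1$ on the ring, $\sqrt2$ on the loops and $\epsilon$ on the rails balance the base up to forces $O(\epsilon)$. Keep the corresponding weights and move the base to its exactly balanced position. The ring connects all twelve vertices with weights of order $1/K$, so they move by $O(\epsilon K)$. Carry the $Q_k$ affinely with the rails and keep the $P_k$ at midpoints. For small $\epsilon$, (T1) and (T2) persist with $\kappa$ halved.

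The result is the \emph{template}. A realization of $G_k$ is \emph{close} if each vertex is at distance less than $\delta K$ from its template position.

\subsection{Decay of the tension}

\begin{lemma}\label{lem:decay}
Suppose that a close realization of $G_k$ has a nonnegative stress with tension $1$ on cable $k$. If $k=0$, all tensions are at least a constant $c_0=c_0(\epsilon)>0$. If $k\ge1$, every edge of level $j<k$ has tension at least $100^{k-j}$.
\end{lemma}

\begin{proof}
Let $t_j$ be the tension of cable $j$ next to $P_j$. At $P_{j+1}$ the two halves of cable $j$ are opposite up to an angle $O(\delta)$, and cable $j+1$ is transverse to both. Balance shows that $t_{j+1}$ is at most $O(\delta)$ times the tension of either half. The tensions of the halves differ by at most $t_{j+1}$.

In the balanced base, the ring bends by an angle of order $\epsilon$ wherever a rail pulls on it. Thus at each of the twelve base vertices, any two edges differ from being parallel by an angle at least of order $\epsilon$. This remains true in a close realization, so the three tensions at such a vertex are comparable.

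Going around the ring gives tension at least $c_0t_0$ on the ring, the loops and the end edges of the rails. Along a rail the tension changes by at most $\sum_{j\ge1}2t_j=O(\delta)t_0$ in total. Taking $\delta$ small finishes the proof.
\end{proof}

\subsection{Rounding the lengths}

Delete cable $0$ from the base. Replace every other edge, of length $a$ say, by a chain of $\lfloor a\rfloor+1$ edges called \emph{links}. Call this network $N_0$. Fix a word $\beta\in\{0,1\}^{m-1}$ with letters $\beta_0,\dots,\beta_{m-2}$, and put $\beta_{m-1}=0$.

Given $N_k$, let $F_k$ be the compact convex set of its realizations with the root at its template position and all links of length at most $1$. Define
\[
r_k=\min_{F_k}|Q_k-P_k|,\qquad p_k=\lfloor r_k\rfloor+1,
\]
and let $x^k$ be a minimizer. Form $N_{k+1}$ by joining $P_k$ to $Q_k$ with a chain of $p_k$ links. For $k<m$, declare $P_{k+1}$ to be the vertex of this chain that is $\lfloor p_k/2\rfloor+\beta_k$ links from $P_k$. Each $Q_k$ with $k\ge1$ is taken to be the rail vertex that is nearest in $x^0$ to the template point $Q_k$.

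\begin{lemma}\label{lem:round}
The following hold for $0\le k\le m$.
\begin{enumerate}
\item[(i)] In $x^k$ every chain is straight and every link has length $1$. With $P_kQ_k$ added as an edge of tension $1$, it has a positive stress obeying Lemma \ref{lem:decay}.
\item[(ii)] In every $y\in F_{k+1}$, the vertices of $G_{\min(k+1,m)}$ are within $O(\sqrt K)$ of their template positions, uniformly in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $F_k$ contains a point with all links shorter than $1$. For $F_0$ take the subdivided template. For $F_{k+1}$, move $x^k$ slightly toward such a point of $F_k$ and make the new chain straight.

Compare $x^0$ with the balanced base using Eq.\ \eqref{eq:energy}. Cable $0$ has not lengthened and the other edges have lengthened by at most $1$, so the right side is $O(1)$. Equation \eqref{eq:path} puts the base vertices within $O(\sqrt K)$ of the template. Thus $x^0$ is close for large $K$.

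Suppose that $x^k$ is close. Strict feasibility provides Lagrange multipliers for the convex problem defining $r_k$. They form a nonnegative stress with tension $1$ on $P_kQ_k$, and vanish on links shorter than $1$. The force along each chain is constant, so replacing chains by their chords gives a stress on $G_k$. Lemma \ref{lem:decay} makes every tension positive, which proves (i).

For $y\in F_{k+1}$, Eq.\ \eqref{eq:energy} now gives
\begin{equation}\label{eq:step}
\sum_{e\in N_k}t_e|y_e-x^k_e|^2\le\frac{p_k^2-r_k^2}{r_k}\le3(p_k-r_k)\le3.
\end{equation}
The base vertices and the $Q_j$ with $j\le k+1$ are joined to the root by $O((k+1)K)$ links of level $0$. By Eq.\ \eqref{eq:path}, their positions in $y$ and $x^k$ differ by
\begin{equation}\label{eq:move}
O\big(\sqrt{(k+1)K}\,10^{-k}\big).
\end{equation}
At each earlier step $j<k$, the rails are straight between the corresponding vertices in both $x^j$ and $x^{j+1}$. The bound for that step therefore holds for every rail vertex. The bounds \eqref{eq:move} have sum $O(\sqrt K)$, which proves (ii) for the base vertices and the $Q_j$.

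For $j\le k$, the restriction of $y$ lies in $F_j$, so $|Q_j-P_j|\ge p_j-1$. The vertex $P_{j+1}$ is within $p_j/2+1$ of both $P_j$ and $Q_j$, and $p_j\le4K$. By the parallelogram law it is within $O(\sqrt K)$ of their midpoint. The distances $d_j$ of the $P_j$ from the template thus satisfy $d_{j+1}\le d_j/2+O(\sqrt K)$. This proves (ii). In particular $x^{k+1}$ is close, and the induction continues.
\end{proof}

One adjustment is made at the last step. By Eq.\ \eqref{eq:cable}, the slope of cable $m$ in the template is nearly $\sqrt{5/8}\,\psi\approx0.79\psi$. Lemma \ref{lem:round} and Eq.\ \eqref{eq:step} for $k=m-1$ then show that moving $Q_m$ one link up its rail increases $|Q_m-P_m|$ by between $\psi/2$ and $\psi$, at every point of $F_m$. This holds for $5/\psi$ consecutive moves when $K$ is large. The minimum $r_m$ increases within the same bounds, so $Q_m$ can be chosen such that
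\begin{equation}\label{eq:last}
p:=p_m\ \text{is even},\qquad p-\psi\le r_m<p.
\end{equation}
This bounded shift does not affect Lemma \ref{lem:round}.

Each positive level has $O(K)$ links, and $100^m>n$. Any stress as in Lemma \ref{lem:decay} with $k=m$ therefore satisfies
\begin{equation}\label{eq:resist}
\sum_{e\in N_m}t_e^{-1}=O(K).
\end{equation}

\section{Configuration Spaces}\label{sec:spaces}

Each word $\beta$ now gives a cycle and a cohomology class. The model for this is Ref.\ \cite[Sec.\ 5.2]{bbk}, where the buckled states of a single chain are paired with the states in which all but one of its spheres are aligned. Here alignment is replaced by balance of an entire network.

\subsection{Cycles}

Let $\Sigma_\beta$ be the set of $y\in F_{m+1}$ in which every link has length exactly $1$. By Eqs.\ \eqref{eq:step} and \eqref{eq:last}, each link of $N_m$ is within $\sqrt{3\psi}$ of its value in $x^m$. The chord of the last chain has length at least $p-\psi$, so each link of that chain is within $\sqrt{2\psi}$ of the unit vector along the chord. Every link is therefore within $0.2^\circ$ of its template direction.

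Equations \eqref{eq:path} and \eqref{eq:resist} put each vertex of $N_m$ within $O(\sqrt K)$ of its position in $x^m$, and the last chain is within $O(\sqrt K)$ of its chord. Now (T1) and (T2) imply that
\begin{equation}\label{eq:apart}
\text{two vertices not joined by a link are at least }2\sin31^\circ>1.02\text{ apart.}
\end{equation}
Thus $\Sigma_\beta$ consists of hard sphere configurations. They use $n_0=O(\ell)=O(c_1\Delta n)$ spheres.

The other $n-n_0$ spheres are called \emph{spectators}. Let $M=\lfloor L\rfloor-1$. A translate of $(L/M)\Lambda$ has spacing greater than $1+1/n$, and its number of sites in $T$ is
\[
M^3\ge L^3(1-6/L)\ge n(1+\Delta)(1-6n^{-1/3})\ge n(1+\Delta/2).
\]
At most an absolute multiple of $n_0$ sites come within distance $2$ of a sphere in some member of $\Sigma_\beta$. For small $c_1$, enough sites remain to hold the spectators at fixed positions. The translate is chosen generically.

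If $\Sigma_\beta$ is singular, use Sard's theorem to increase the prescribed link lengths by arbitrarily small amounts so that it becomes a closed manifold. By compactness, this affects neither the absence of overlaps nor the stable intersection counts below. Together with the spectators it defines a cycle $Z_\beta$ in $\Gamma(n,\eta)$.

\subsection{Cohomology classes}

Let $N^-$ be $N_m$ together with a chain of only $p-1$ links from $P_m$ to $Q_m$. It has $n_0-1$ vertices and, say, $E$ links. Let $Y$ be the set of its realizations in $T$ that have a positive stress and are close once the root is translated to its template position. Link lengths are not prescribed.

The chains of any $y\in Y$ are straight. The edge vectors at each vertex have exactly one linear relation, so the stress is unique up to scale. The root position and the normalized stress therefore parametrize $Y$ as a manifold of dimension $E+2$. Let $Y_1\subset Y$ be the subset where all links have length at least $1$.

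\begin{lemma}\label{lem:compact}
The set $Y_1$ is compact. For $y\in Y_1$, every link of level $j\le m$ is shorter than $1+100^{j-m}$, and $r(y):=|Q_m-P_m|\le r_m$.
\end{lemma}

\begin{proof}
Regard the last chain as one edge of tension $1$ and length $r(y)\ge p-1$. Apply Eq.\ \eqref{eq:length} to the stress of $y$, comparing with $x^m$:
\[
\sum_{e\in N_m}t_e\big(|y_e|-1\big)+\big(r(y)-p+1\big)\le r_m-p+1<1.
\]
All terms on the left are nonnegative, so Lemma \ref{lem:decay} gives the bounds on lengths.

In the same comparison, the right side of Eq.\ \eqref{eq:energy} is at most $3$, and $\omega_e\ge t_e/2$ on $N_m$. By Eqs.\ \eqref{eq:path} and \eqref{eq:resist}, $y$ is within $O(\sqrt K)$ of a translate of $x^m$. It therefore satisfies the closeness condition with $\delta/2$ in place of $\delta$.

Finally, apply Eq.\ \eqref{eq:length} with a fixed point of $F_m$ whose links are all shorter than $1$. This bounds the tensions from above, uniformly on $Y_1$. They are also at least $1$, so the normalized stresses stay in a compact set of positive weights.
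\end{proof}

For $y\in Y$, the polygon
\[
P_m\,Q_m\,Q_{m-4}\,P_{m-3}\,P_{m-2}\,P_{m-1}
\]
is a contractible closed curve made of links. Let $D(y)$ be the singular disk obtained by coning it to $P_m$. Consider the family
\[
W_\beta=\{(y,s):y\in Y,\ s\in D(y)\}
\]
of configurations of $n_0$ labeled points.

Its intersection with the space of $n_0$ labeled hard spheres is compact by Lemma \ref{lem:compact}. Its boundary misses that space, because a point on a link shorter than $2$ is at distance less than $1$ from an end. Intersection with $W_\beta$ modulo $2$ therefore defines a cohomology class on that space.

Pull this class back to the finite cover of $\Gamma(n,\eta)$ in which $n_0$ of the spheres are labeled, and apply the transfer. This gives a class $u_\beta\in H^*(\Gamma(n,\eta))$. Its value on a cycle is the sum of the intersection numbers with $W_\beta$ over all ways of labeling $n_0$ spheres.

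Every member of $Y_1$ has links shorter than $1+100^{-m}$. Consequently,
\begin{equation}\label{eq:vanish}
u_\beta\ \text{restricts to zero on}\ \Gamma(n,\eta')\quad\text{if}\quad\eta'\ge(1+100^{-m})^3\eta.
\end{equation}

\subsection{The pairing}

\begin{lemma}\label{lem:pair}
The value $\langle u_\beta,Z_{\beta'}\rangle$ is $1$ if $\beta=\beta'$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose that some labeling of a configuration in $Z_{\beta'}$, with network $y'\in\Sigma_{\beta'}$, gives a point $(y,s)\in W_\beta$. Then $y\in Y_1$. Its links of level $0$ are too short to join two spectators, and none of its links can join a spectator to $y'$. Since $N^-$ is connected, all spheres of $y$ belong to $y'$.

The links of $N_m$ are shorter than $1.01$ in $y$, so by Eq.\ \eqref{eq:apart} they are links of $y'$. Vertices of degree three in $N_m$ thus have degree three in $y'$. The root is the only such vertex with link directions near $1$, $-1+i$ and $-1-i$, so the two roots coincide. Closeness then matches every vertex of $G_{m-1}$ with the vertex of the same name.

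It follows that the chains from $P_k$ to $P_{k+1}$ have equally many links in the two networks for $k\le m-2$. At the first index where $\beta$ and $\beta'$ differed, the values of $p_k$ would agree and these chains would differ by one link. Hence $\beta=\beta'$, and $y=y'$ on $N_m$.

All links of $N_m$ now have length $1$, and $r(y)\le r_m$. Equation \eqref{eq:energy} for the stress of $x^m$ forces $y=x^m$ on $N_m$. The disk $D(y)$ is thereby fixed, and the generically placed spectators avoid it.

So $s$ is one of the $p-1$ interior spheres of the last chain of $y'$. The other $p-2$ lie in order on the segment $P_mQ_m$. For each choice of $s$ their positions are determined, and the two neighbors of $s$ are a distance
\[
r_m-(p-2)\in[2-\psi,2)
\]
apart. The positions at unit distance from both neighbors form a small circle around the segment, and each gives a member of $\Sigma_\beta$. This circle links $\partial D(y)$ once.

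It remains to check that $y$ is a nondegenerate solution of the $E+2$ equations on $Y$ that fix the root and all link lengths except the one across the gap. Let $(\dot y,\dot\omega)$ be a tangent vector preserving them. Balance gives $\sum\omega_ey_e\cdot\dot y_e=0$, so $y_e\cdot\dot y_e=0$ for the remaining link too. Differentiating the balance equations and pairing with $\dot y$ gives
\[
0=\sum_e\dot\omega_e\,y_e\cdot\dot y_e+\sum_e\omega_e|\dot y_e|^2=\sum_e\omega_e|\dot y_e|^2.
\]
Thus $\dot y=0$, and uniqueness of the normalized stress gives $\dot\omega=0$.

Each choice of $s$ therefore contributes the linking number $1$. The total is $p-1$, which is odd by Eq.\ \eqref{eq:last}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $c$ so that $\nu\le m/2$. Then $2^{m-1}\ge e^\nu$ and Eq.\ \eqref{eq:vanish} applies. By Lemma \ref{lem:pair}, the $2^{m-1}$ classes $[Z_\beta]$ are linearly independent modulo the image of $H_*(\Gamma(n,\eta'))$. The inclusion is not a homotopy equivalence, so $[\eta,\eta']$ contains a critical packing fraction.
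\end{proof}

\section{Diameter of the accessible region}\label{sec:diam}

This section proves Theorem \ref{thm:merge}. The isolated points are crystals with vacancies, in the spirit of Ref.\ \cite{ts}. Put $f=\eta/\ecp$, let $M$ be an even integer nearest to $(n/f)^{1/3}$, and let $\eta_n^+$ and $\eta_n^-$ correspond to $L=M$ and $L=M+2$.

\subsection{Isolated points}

For $L=M$, describe the $M^3$ lattice sites as the vectors $x\in\mathbb Z^4$ with coordinate sum $1$, modulo $M$ times the integer vectors with sum $0$. Neighbors differ by $e_i-e_j$. A site has \emph{type I} if one coordinate is odd and \emph{type II} if three are. The type I sites form the pyrochlore lattice.

For an integer $h\le M/2$, occupy:
\begin{itemize}
\item all type I sites;
\item all sites with some coordinate equal to $1$ modulo $M$;
\item all sites with $x_4\in\{1,3,\dots,2h-1\}$ modulo $M$;
\item any subset of the type II sites with $x_4\in\{2,4,\dots,2h-2\}$ modulo $M$.
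\end{itemize}
Consider velocities that shorten no contact to first order. They will be shown to be a translation.

Every contact between type I sites lies on a closed straight line of such contacts. The extensions along that line sum to zero, so all of them vanish.

In a plane where $x_l$ is even and constant, the type I sites form a kagome net and the type II sites are the centers of its hexagons. For a regular hexagon with an occupied center, the extensions of the spokes and of the sides have equal sums. Hence the spokes are preserved too.

For $j\ne l$, the rows $x_j=0,1,2$ of this plane form a fully occupied triangulated strip whose contacts are all preserved. Its motion in the plane is rigid and periodic, hence a translation. These strips cross, so their translations agree. Every kagome line meets one of them, and every kagome site is on two lines. The whole net therefore has constant velocity within its plane.

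Two adjacent type I sites share two such planes, so their velocities are equal. After subtracting a translation, all type I spheres are at rest.

A type II sphere can now move only along the normal to its hexagon. This line joins the centers of the two tetrahedra of type II sites that contain it. By construction, a tetrahedron with one occupied site has at least three. The speeds $a_i$ of its spheres toward its center satisfy $a_i+a_j\le0$, so their sum is nonpositive. Each sphere contributes opposite speeds to its two tetrahedra, so the total over all tetrahedra is zero. Every $a_i+a_j$ thus vanishes, and with at least three spheres this forces $a_i=0$.

Each of these packings is consequently isolated modulo translations. Otherwise a limit of normalized displacements would give a nontrivial motion of the kind just excluded.

Take $h=\lfloor\phi M/2\rfloor$ with
\[
2f-1<\phi<\min\{1,\tfrac43(2f-1)\}.
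\]
Up to $O(M^2)$, there are $(1/2+3\phi/8)M^3$ compulsory sites and $\phi M^3/8$ optional ones. To use exactly $n$ spheres, one fills a fraction of the optional sites that tends to a limit in $(0,1)$. There are exponentially many ways to do this, and at most $48M^3$ of them lie in any one symmetry class.

\subsection{Merging}

Now let $L=M+2$. Given an occupied site and a vacant neighbor, choose a basis $u,v,w$ of $\Lambda$ made of unit vectors at mutual angles $60^\circ$, with both sites in one layer parallel to $u$ and $v$. Consecutive layers are offset by $(1+2/M)w$.

Any offset $tw$ with $t\ge1$ avoids overlaps. Indeed, let a vector between two sites of a layer have length $a>0$. If the sites are neighbors, its squared distance from $tw$ is at least $t^2-ta+a^2\ge1$. Otherwise that squared distance is at least $2a^2/3\ge2$.

Slide the layers until the offset above the chosen layer is $3w$ and all others are $w$. The gap has height $\sqrt6>2$. The sphere can then be lifted by one unit, carried over the vacancy and lowered, after which the layers are restored. Such moves connect all choices of $n$ occupied sites.

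One choice fills consecutive layers and leaves an empty slab of relative width $1-f+o(1)$. Another is asymptotically equidistributed. Moving any symmetric copy of the second to the first displaces a positive fraction of the spheres by a positive fraction of $L$. This gives the diameter bound and completes the proof of Theorem \ref{thm:merge}.

\section{Conclusion}

The exponential growth inferred from small systems in Ref.\ \cite{egm} holds for all large $n$. It holds for distinct critical radii and for the total Betti number, so it is not caused by symmetric copies or by topologically inessential critical points. It also holds in the dilute gas, with a rate bounded away from zero. Exponential growth alone therefore cannot distinguish the coexistence interval, and requiring a topological change near a transition places no restriction on its density.

Theorem \ref{thm:merge} has a similar consequence for the geometric conjecture. For suitable initial states, the diameter per sphere of the accessible component jumps from zero to a positive value in a window shrinking to any prescribed $\eta\in(\ecp/2,\ecp)$. Onsets of first-order transitions are endpoints of coexistence intervals with disjoint interiors, and so are countable. Such a jump is therefore not sufficient for an onset.

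Two questions are not settled here. The constant in Theorem \ref{thm:main} is very small, and the density at which the exponential rate is largest remains unknown. Also, Theorem \ref{thm:merge} concerns special initial states and the displacement distance. It does not address the diffusion diameter seen from a typical state, or the necessary condition proposed in Ref.\ \cite{em}.

\appendix

\section{Coordinates on the torus}\label{app:torus}

Let $b_1,b_2,b_3$ be $L$ times the generators of $\Lambda$. For odd $q\ge3$, define $a_1,a_2,a_3$ by
\[
b_1=qa_1+a_2,\qquad b_2=a_1+qa_2,\qquad a_3=a_1+(0,0,L/\sqrt2).
\]
The unit vectors along the $a_j$ are orthonormal up to $O(1/q)$ and serve as coordinate axes. Put $S=|a_1|=|a_2|\asymp L/q$. Then
\[
b_3=\tfrac{q-1}2a_1+\tfrac{q+1}2a_2+a_3.
\]
Projecting the $b_j$ along $a_3$ gives an integer $3\times2$ matrix. Two of its minors are $q^2-1$ and $(q^2+1)/2$, which are coprime. Hence $L\Lambda$ projects onto $\mathbb Za_1+\mathbb Za_2$, which identifies the lifts of the $z$-axis. The covolume of $L\Lambda$ in the basis $a_j$ is $q^2-1$, so the period of that axis is $\gamma=(q^2-1)a_3$.

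\section{Upper bounds}\label{app:upper}

This appendix proves Theorem \ref{thm:upper}. It uses Milnor's theorem \cite{milnor}: a subset of $\mathbb R^k$ defined by polynomial equations of degree at most $d$ has total Betti number at most $d(2d-1)^{k-1}$.

The stressed contacts of a critical configuration contain a noncontractible cycle. Otherwise a component would lift to a finite graph in $\mathbb R^3$, and an extreme vertex could not be balanced. Such a cycle has at least $L$ contacts, so $L\le n$ and $\eta\ge\ecp n^{-2}$.

Divide $T$ into $M^3$ congruent rhombohedra with $M=\lceil3L\rceil$, using a basis with angles $60^\circ$. Each has diameter less than $1$ and is within unit distance of only $O(1)$ others. Exploring a connected contact graph on $k$ spheres one vertex at a time shows that it has $e^{O(k)}$ possible forms, including the relative positions of the cells. There are at most $3n$ relevant values of $M$ and $2^n$ lists of component sizes. This gives $e^{O(n)}$ contact graphs and $e^{O(n)}$ connected networks, up to the choice of lifts of their vertices.

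For each network, consider the quadratic equations in $(x,L,\omega)$ stating that $|x_e|^2=1$, that $\omega$ is a stress, and that $\sum\omega_e=1$. Their solution set has $e^{O(n)}$ components. On it $L\sum\omega_ex_e\cdot\lambda_e=1$, and along any piecewise smooth path
\[
0=\sum_e\omega_ex_e\cdot\dot x_e=\dot L\sum_e\omega_ex_e\cdot\lambda_e.
\]
Thus $L$ is constant on each component, which bounds the number of critical packing fractions.

For the Betti numbers, use the $8M^3=O(n/\eta)$ open cells of all dimensions in the same subdivision. The set of occupied cells divides $\Gamma(n,\eta)$ into at most $\binom{8M^3}{n}\le(O(1)/\eta)^n$ pieces. The sum of the dimensions of the occupied cells gives a filtration by closed sets. Hence $b(\Gamma)$ is at most the sum of the compactly supported Betti numbers of the pieces.

Each piece is defined in at most $3n$ variables by $O(n)$ quadratic inequalities $g\ge0$ and $O(n)$ linear inequalities $h>0$. Replace them by equations $g=u^2$ and $hu^2=1$, with a new variable for each. The resulting algebraic set projects properly onto the piece, and nonnegative square roots give a proper section. Its compactly supported cohomology therefore contains that of the piece.

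By stereographic projection, the one-point compactification of this algebraic set is defined by equations of degree at most $4$ in $O(n)$ variables. Milnor's theorem bounds its total Betti number by $e^{O(n)}$, which completes the proof.

\end{document}
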